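\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\operatorname{Inv}}

\title[The sharp Froude threshold for capillary bores]{The sharp Froude threshold for bore waves in the viscous Saint-Venant system with capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any fixed viscosity, slip, and surface tension, the inclined viscous Saint-Venant system has surging bores of every amplitude if and only if the Froude number is at most one. In this range every nonconstant bounded wave profile is a surging bore. We also show that large surface tension produces surging bores, and excludes ebbing bores, at every Froude number. Finally, we construct ebbing bores under an explicit bound on the surface tension, and we find their exact existence region when it vanishes. The main tool is a nonlocal Lyapunov functional that tolerates transcritical flow.
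\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A shallow layer of viscous fluid running down an incline is commonly modeled by the viscous Saint-Venant equations. We consider the version with Navier slip and surface tension whose traveling waves were studied by Stevenson and Tice \cite{ST} and by Meng and Tice \cite{MT}. In a frame moving with normalized speed $4$, the velocity $U:\R\to\R$ and the height $H:\R\to(0,\infty)$ obey
\begin{equation}\label{system}
(4-U)H=A \quad\text{and}\quad H(U-4)U'+aU-4\mu(HU')'+gHH'-\sigma HH'''=4aH.
\end{equation}
Here $A\in(0,1)$ is the relative flux, $a>0$ the slip coefficient, $\mu>0$ the viscosity, and $\sigma\ge0$ the capillarity. The normal gravity $g\ge0$ determines the Froude number $\mathrm{Fr}=\sqrt{8/g}$. Eliminating $U$ leaves
\begin{equation}\label{height}
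\sigma HH'''=4a\Big(1-H-\frac{A}{4H}\Big)-4\mu A\Big(\frac{H'}{H}\Big)'-\Big(\frac{A^2}{H^2}-gH\Big)H'.
\end{equation}
The constant solutions are $H_\pm=(1\pm\sqrt{1-A})/2$, so $A$ sets the amplitude $H_+-H_-=\sqrt{1-A}$.

By a \emph{bounded solution} we mean a solution on $\R$ for which $\log H$ and its first two derivatives are bounded. Repeated differentiation of the equation then shows that $H\in C_b^\infty(\R)$. Write $e_\pm=(H_\pm,0,0)$. A solution is a \emph{surging bore} if $(H,H',H'')$ tends to $e_+$ at $-\infty$ and to $e_-$ at $+\infty$, and an \emph{ebbing bore} if these limits are exchanged. Throughout the paper we use the functions
\begin{equation}\label{fpV}
f(h)=\frac4h-4-\frac{A}{h^2}=\frac{4(h-H_-)(H_+-h)}{h^2},\qquad p(h)=\frac{A^2}{h^3}-g,\qquad V(h)=-\int_{H_+}^hf.
\end{equation}
The potential $V$ decreases on $[H_-,H_+]$ and increases without bound on $[H_+,\infty)$. We let $H_\ast=H_\ast(A)>H_+$ be the solution of $V(H_\ast)=V(H_-)$. This is the number $e^{\rho_\ast}$ of \cite{MT}, and it tends to $1/2$ as $A\to1$. The known existence results are as follows.

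\begin{thm}[Stevenson--Tice \cite{ST}, Meng--Tice \cite{MT}]\label{known}
Fix $a,\mu>0$, and let
\[
\mathcal C_{+1}=\{(g,A):g<A^2/H_\ast^3\}\quad\text{and}\quad\mathcal C_{-1}=\{(g,A):g>A^2/H_-^3\}.
\]
\begin{enumerate}
\item For $\sigma=0$ and for sufficiently small $\sigma>0$, there is an ebbing bore if $(g,A)\in\mathcal C_{+1}$ and a surging bore if $(g,A)\in\mathcal C_{-1}$.
\item If $g>64H_\ast^3/A$, there is a surging bore for every $\sigma>0$.
\item Given $\sigma\ge0$ and $g\ne8$, there is a bore for all $A$ sufficiently near $1$. It is ebbing if $g<8$ and surging if $g>8$.
\end{enumerate}
\end{thm}

The case $\sigma=0$ of the first item is from \cite{ST}; the rest is contained in Theorems 1.3--1.5 of \cite{MT}. Since $A^2/H_-^3>8/A$, the gravity that these results require for a surging bore diverges as $A\to0$. In particular, there is no value of $g$ for which they give surging bores of all amplitudes, even when $\sigma=0$. Our main theorem determines exactly when such a family exists. Set
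\begin{equation}\label{gstar}
g_\ast(A)=8-\frac{8(1-A)}{A+2H_\ast}\in(8A,8).
\end{equation}

\begin{thm}[Proved in Section \ref{sec_surge}]\label{main_surge}
Let $a,\mu>0$, $\sigma\ge0$, $g\ge0$, and $A\in(0,1)$.
\begin{enumerate}
\item If $g\ge g_\ast(A)$, then \eqref{height} has a surging bore with $\sup H<H_\ast$.
\item If $g\ge8$, then every nonconstant bounded solution of \eqref{height} is a surging bore with $\sup H<H_\ast$.
\item There is no surging bore if
\begin{equation}\label{sink}
g+\frac{a\sigma}{\mu A}\sqrt{1-A}<\frac{A^2}{H_+^3}.
\end{equation}
\end{enumerate}
Consequently, for any fixed $a$, $\mu$, and $\sigma$, surging bores exist for every $A\in(0,1)$ if and only if $g\ge8$, that is, if and only if $\mathrm{Fr}\le1$.
\end{thm}

The first item covers all of $\mathcal C_{-1}$ with no restriction on $\sigma$, as well as the critical value $g=8$. At $A=1/2$, for instance, it lowers the gravity needed for arbitrary $\sigma$ from about $940$ to about $7.1$. The second item rules out roll waves and solitary pulses.

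Our second theorem shows that enough surface tension removes the need for any hypothesis on gravity.

\begin{thm}[Proved in Section \ref{sec_large}]\label{main_large}
For each $A\in(0,1)$ there is a constant $C(A)$ such that the following holds. If $a,\mu>0$, $g\ge0$, and $a^2\sigma\ge C(A)(1+a\mu)^{3/2}$, then \eqref{height} has a surging bore, and every nonconstant bounded solution is a surging bore.
\end{thm}

Thus ebbing bores, unlike the surging bores of $\mathcal C_{-1}$, never survive for all $\sigma$. Our third theorem gives an explicit range of $\sigma$ in which they do exist.

\begin{thm}[Proved in Section \ref{sec_ebb}]\label{main_ebb}
Let $a,\mu,\sigma>0$, $g\ge0$, and $A\in(0,1)$ satisfy
\begin{equation}\label{ebb_condition}
g+\frac{a\sigma}{\mu A}\,\frac{H_\ast-A/2}{H_-}\le\frac{A^2}{H_\ast^3}.
\end{equation}
Then \eqref{height} has an ebbing bore with $H_-<H<H_\ast$.
\end{thm}

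Condition \eqref{ebb_condition} holds for small $\sigma$ at each point of $\mathcal C_{+1}$. It also holds for $A$ near $1$ when $\sigma$ and $g<8$ are fixed. Our last theorem replaces $\mathcal C_{+1}$ by the optimal region.

\begin{thm}[Proved in Section \ref{sec_zero}]\label{main_zero}
Let $a,\mu>0$, $g\ge0$, and $A\in(0,1)$. When $\sigma=0$, equation \eqref{height} has an ebbing bore if and only if $g\le A^2/H_+^3$. If $g<A^2/H_+^3$, it also has one for all sufficiently small $\sigma>0$.
\end{thm}

\begin{remark}
When $g<A^2/H_+^3$, surface tension reverses the type of the bore. For small $\sigma$ there is an ebbing bore and no surging bore, while for large $\sigma$ there is a surging bore and no ebbing bore.
\end{remark}

\begin{remark}
These four theorems contain Theorem \ref{known}. They do not reproduce the finer information in \cite{MT}, namely continuity in $\sigma$ and the monotonicity, local uniqueness, and expansions of small bores. We do not claim that $g_\ast(A)$ or \eqref{ebb_condition} is optimal for an individual $A$, and the constant $C(A)$ is not explicit.
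\end{remark}

The energy arguments of \cite{ST,MT} amount to multiplying \eqref{height} by $H'/H$, and they need $p(H)$ to have one sign. For $g_\ast(A)\le g<A^2/H_-^3$, however, $p$ changes sign between the end states, so the flow relative to the wave is transcritical. We use instead a multiplier that compares $H$ with a lagged copy of itself. The idea of filtering a multiplier comes from absolute stability theory, where linear filters were used by Zames and Falb \cite{ZF}. The obstacle here is that the viscous and capillary terms are linear in different unknowns, $\log H$ and $H$. The new ingredient is a nonlinear filter that is dissipative for both terms and reaches $g=8$ exactly. Existence then follows from a priori bounds and the Conley index, by the scheme that Conley \cite{Conley} used for the equation $u'''=u^2-1$ of Kopell and Howard \cite{KH}; see also McCord \cite{McCord}.

Several other works are related to ours. Heteroclinics of third order equations were obtained by degree theory in \cite{BCDS}, which is the model for the proof of item 2 of Theorem \ref{known}, and by Lyapunov and shooting methods for thin films in \cite{BS}. For the inviscid Saint-Venant system with quadratic drag, hydraulic shocks were classified in \cite{YZ,FRYZ}. For viscous roll waves, which live on the other side of the critical Froude number, see \cite{BJNRZ,Stevenson}.

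%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded solutions}\label{sec_bounded}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section collects the facts shared by the proofs. The main one is that, for positive capillarity, the bounded solutions form a compact set with trivial Conley index. Replacing $H(t)$ by $H(t/a)$ turns \eqref{height} into
\begin{equation}\label{ode}
\kappa H'''+\nu\frac{\rho''}{H}+p(H)H'=f(H),\qquad\text{where }\rho=\log H,\quad\kappa=a^2\sigma,\quad\nu=4a\mu A.
\end{equation}
For $\kappa>0$ we view this as a system for $(H,H',H'')\in X=(0,\infty)\times\R^2$. For $\kappa=0$ it is a planar system, whose equilibria we still call $e_\pm$.

\begin{lem}\label{equilibria}
The following hold for \eqref{ode}.
\begin{enumerate}
\item The equilibrium $e_-$ is a hyperbolic saddle with a one dimensional unstable manifold. In particular, there is a maximal solution $H^u$ that tends to $e_-$ at $-\infty$ and has positive derivative near $-\infty$.
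\item If \eqref{sink} holds, then $e_+$ is a hyperbolic sink.
\item If $g>A^2/H_+^3$, then $e_+$ is hyperbolic, and it is a source when $\kappa=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The eigenvalues at $e_\pm$ are the roots of
\[
\kappa z^3+\nu H_\pm^{-2}z^2+p(H_\pm)z\pm4H_\pm^{-2}\sqrt{1-A}.
\]
At $e_-$ there is a positive root. If $\kappa=0$ the other root is negative, and if $\kappa>0$ the other two have positive product and negative sum. This gives the first item. The Routh--Hurwitz condition at $e_+$ is $\nu p(H_+)>4\kappa\sqrt{1-A}$, which is \eqref{sink}. Finally, suppose that $p(H_+)<0$. Zero is not a root, and a root $i\omega\neq0$ with $\omega$ real would force $p(H_+)=\kappa\omega^2\ge0$. When $\kappa=0$ the roots have positive sum and product.
\end{proof}

When $\kappa>0$, passing from $H(t)$ to $H(\kappa^{1/3}t)$ puts \eqref{ode} in the form
\begin{equation}\label{family}
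H'''+\alpha\frac{\rho''}{H}+\Big(\frac{\beta}{H^3}-\gamma\Big)H'=f(H),
\end{equation}
with
\begin{equation}\label{scaling}
\alpha=\nu\kappa^{-2/3},\qquad\beta=A^2\kappa^{-1/3},\qquad\gamma=g\kappa^{-1/3}.
\end{equation}
We will study \eqref{family} for all $\lambda=(\alpha,\beta,\gamma,A)$ in $\Lambda=[0,\infty)^3\times(0,\infty)$, with $f(h)=4/h-4-A/h^2$. Let $S_\lambda\subset X$ be the union of the orbits of its bounded solutions.

We will often use Barbalat's lemma: if $\varphi$ has a finite limit at $\infty$ and $\varphi'$ is uniformly continuous, then $\varphi'\to0$. In particular, an integrable and uniformly continuous function tends to zero.

\begin{lem}\label{convergence}
Let $A\in(0,1)$, and let $H$ solve \eqref{ode} or \eqref{family} on a half-line on which $\rho,\rho',\rho''$ are bounded. Suppose that at the infinite end $H'\to0$, or $f(H)\to0$, or $H$ converges. Then $(H,H',H'')$ tends to $e_+$ or $e_-$ there.
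\end{lem}
\begin{proof}
All derivatives of $H$ are bounded. If $H'\to0$, then Barbalat's lemma gives $H'',H'''\to0$, and the equation gives $f(H)\to0$. If $f(H)\to0$, then $H$ converges to one of the two zeros of $f$. If $H$ converges, then $H'\to0$. Hence each hypothesis implies all of these conclusions.
\end{proof}

We turn to the a priori bounds, which need no sign condition on the coefficient of $H'$.

\begin{thm}\label{compactness}
For each compact $K\subset\Lambda$ there is a compact $N\subset X$ such that $S_\lambda\subset N^\circ$ for all $\lambda\in K$. Moreover, the set $\{(\lambda,x):\lambda\in K,\ x\in S_\lambda\}$ is compact, and $S_\lambda$ is empty when $A>1$.
\end{thm}
\begin{proof}
Let $H$ be a bounded solution with $\lambda\in K$. All constants below depend only on $K$. Define
\[
P(h)=-\frac{\beta}{2h^2}-\gamma h\le0\quad\text{and}\quad Y=H''+\alpha\frac{H'}{H^2}+P(H).
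\]
Then \eqref{family} says that
\begin{equation}\label{Yprime}
Y'=f(H)-\alpha\frac{(H')^2}{H^3}\le f(H)\le\frac4A-4.
\end{equation}
Since $Y$ is bounded, this is impossible when $A>1$. Fix $\varepsilon\in(0,1]$ with $\varepsilon\beta\le A$ and $\varepsilon\gamma\le4$ on $K$, so that
\begin{equation}\label{Pbound}
\varepsilon|P(h)|\le\frac{A}{2h^2}+4h.
\end{equation}

\emph{Step 1: A one-sided inequality.} Set
\[
u=\frac{H'}{1+H},\qquad J(h)=\int_h^\infty\frac{ds}{s^2(1+s)}\in(0,1/h),\qquad Z=Y+\varepsilon u-\varepsilon\alpha J(H).
\]
Differentiation gives $Z'=Y'+\varepsilon(Y-P(H))/(1+H)-\varepsilon u^2$. We combine this with \eqref{Yprime}, \eqref{Pbound}, and the bound $(1+h)f(h)\le4/h-4h-A/h^2$ to get
\[
(1+H)Z'\le\varepsilon Z+\Big(\frac{4+\alpha}{H}-\frac{A}{2H^2}\Big)-(\varepsilon^2u+\varepsilon u^2)\le\varepsilon(Z+C_1)
\]
for some $C_1>0$. If $Z+C_1$ were ever negative, it would tend to $-\infty$, because $H$ is bounded. But $Z$ is bounded, so $Z\ge-C_1$. Therefore
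\begin{equation}\label{onesided}
\varepsilon\big(\log(1+H)\big)'\ge-C_1-Y\quad\text{on }\R.
\end{equation}

\emph{Step 2: The upper bound.} Suppose that $\sup H>2$. After replacing $H$ by a locally uniform limit of translates, we may assume for this step that $H(0)=\sup H$. Then $Y(0)\le0$. As $f\le-2$ on $[2,\infty)$, we have $Y(t)\le-2t$ for as long as $H$ stays above $2$. Since $Y$ is bounded, there is a first $T>0$ with $H(T)=2$. Integrating \eqref{onesided} over $[0,T]$ yields
\[
\varepsilon\log\frac{3}{1+H(0)}\ge T^2-C_1T\ge-\frac{C_1^2}{4}.
\]
Hence $\sup H\le C$.

\emph{Step 3: The lower bound.} Fix $t_0\in\R$ and let $\zeta(t)=\operatorname{sech}(\varepsilon(t-t_0))$. Then $|\zeta'|\le\varepsilon\zeta$ and $|\zeta''|+|\zeta'''|\le C\zeta$. Multiply $Y'\le f(H)$ by $\zeta$ and integrate by parts. By \eqref{Pbound} and Step 2,
\[
A\int_\R\frac{\zeta}{H^2}\le\int_\R\Big(\frac{4\zeta+\alpha\zeta''}{H}+\zeta'''H+\zeta'P(H)\Big)\le C+C\int_\R\frac{\zeta}{H}+\frac A2\int_\R\frac{\zeta}{H^2}.
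\]
The Cauchy--Schwarz inequality now bounds $\int\zeta H^{-2}$, so
\begin{equation}\label{L2}
\int_{t_0-1}^{t_0}H^{-2}\le C.
\end{equation}
Let $\chi\ge0$ be a translate of a fixed smooth function, with unit integral and support in $(t_0-1,t_0)$. From $Y'\le C$, $P\le0$, and \eqref{L2} we obtain
\[
Y(t_0)\le C+\int_\R\chi Y\le C+\int_\R\Big(\chi''H+\frac{\alpha\chi'}{H}\Big)\le C.
\]
Since $t_0$ was arbitrary, \eqref{onesided} gives $H'\ge-C_2$ on $\R$ for some $C_2>0$. Returning to \eqref{L2}, we find that
\[
\frac{1}{H(t_0)(H(t_0)+C_2)}=\int_0^1\frac{ds}{(H(t_0)+C_2s)^2}\le\int_{t_0-1}^{t_0}H^{-2}\le C.
\]
Hence $\inf H\ge1/C$.

\emph{Step 4: Derivatives.} In the supremum norm, the Landau--Kolmogorov inequalities and Step 2 give $\|H'\|^2+\|H''\|\le C\|H'''\|^{2/3}$. The equation and Step 3 give $\|H'''\|\le C(1+\|H'\|^2+\|H''\|)$. Thus all three derivatives are bounded by a constant, and $N$ exists. The set in the statement consists of those $(\lambda,x)\in K\times N$ whose orbit never leaves $N$. It is closed by continuous dependence, and hence compact.
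\end{proof}

We now recall what we need from Conley's theory; see \cite{Conley} or Chapters 22--23 of \cite{Smoller}. Given a smooth vector field on $X$ and a compact $N\subset X$, let $\Inv N$ be the union of the complete orbits contained in $N$. One calls $N$ \emph{isolating} if $\Inv N\subset N^\circ$. In that case $\Inv N$ has an index, which is a pointed homotopy type, and the following hold.
\begin{enumerate}
\item[(I1)] For a given vector field, the index depends only on the set $\Inv N$ and not on $N$.
\item[(I2)] If $N$ is isolating along a continuous path of vector fields, then the index is constant along the path.
\item[(I3)] The empty set has the trivial index, that of a point. A set consisting of two hyperbolic equilibria has the index of a wedge of two spheres, which is not trivial.
\end{enumerate}

\begin{lem}\label{index}
For every $\lambda\in\Lambda$ the set $S_\lambda$ has trivial index.
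\end{lem}
\begin{proof}
Let $K$ be a segment joining $\lambda$ to a point of $\Lambda$ with $A>1$. The set $N$ of Theorem \ref{compactness} is isolating along $K$. Moreover, $\Inv N$ equals $S_\lambda$ at one end and is empty at the other.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary capillarity and $g\ge g_\ast(A)$}\label{sec_surge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we construct the Lyapunov functional and use it to prove Theorem \ref{main_surge}. Let $k,c>0$ be constants to be chosen, and set
\begin{equation}\label{qdef}
q(h)=k\big(2f(h)+(h+c)f'(h)\big)-p(h).
\end{equation}
Given a solution $H$ of \eqref{ode}, we let its lagged copy $\eta>0$ be a solution of
\begin{equation}\label{filter}
\eta'=\frac{(H-\eta)(\eta+c)}{k(H+c)^2}.
\end{equation}
Write
\[
m=\frac{H-\eta}{\eta+c}\quad\text{and}\quad n=\frac mH,\qquad\text{so that}\qquad 1+m=\frac{H+c}{\eta+c}>0\quad\text{and}\quad1-cn=\frac{\eta(H+c)}{H(\eta+c)}>0.
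\]

\begin{lem}\label{identity}
The function
\begin{multline}\label{Ldef}
L=\kappa\Big(mH''-\frac{\eta+c}{2}(m')^2\Big)+\nu\Big(n\rho'-\int_0^n\frac{s\,ds}{k(1-cs)}\Big)\\
+km(H+c)f(H)+kV(H)-\int_\eta^H\frac{h-\eta}{\eta+c}\,q(h)\,dh
\end{multline}
satisfies
\begin{equation}\label{Lprime}
L'=\kappa\frac{2+m}{2k(1+m)^2}(m')^2+\nu\frac{H(\eta+c)}{\eta}(n')^2+D,\quad\text{where }D=\frac{m}{k(H+c)^2}\int_\eta^H(h+c)q(h)\,dh.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{filter},
\begin{equation}\label{mprime}
\eta'=\frac{m}{k(1+m)^2}\quad\text{and}\quad m'=\frac{H'}{\eta+c}-\frac{m}{k(H+c)}.
\end{equation}
We multiply \eqref{ode} by $m$ and treat its terms in three groups.

\emph{Step 1: Capillarity.} The second identity in \eqref{mprime} reads $H'=(\eta+c)m'+m/(k(1+m))$. Differentiating it and multiplying by $m'$ gives
\[
m'H''=\Big(\frac{\eta+c}{2}(m')^2\Big)'+\Big(\frac{\eta'}{2}+\frac{1}{k(1+m)^2}\Big)(m')^2.
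\]
Therefore
\begin{equation}\label{part1}
mH'''=\Big(mH''-\frac{\eta+c}{2}(m')^2\Big)'-\frac{2+m}{2k(1+m)^2}(m')^2.
\end{equation}

\emph{Step 2: Viscosity.} Again by \eqref{mprime},
\[
n'=\frac{\eta\rho'}{H(\eta+c)}-\frac{n}{k(H+c)},\quad\text{that is,}\quad\rho'=\frac{H(\eta+c)}{\eta}n'+\frac{n}{k(1-cn)}.
\]
The last term depends on $n$ alone, and so
\begin{equation}\label{part2}
m\frac{\rho''}{H}=n\rho''=\Big(n\rho'-\int_0^n\frac{s\,ds}{k(1-cs)}\Big)'-\frac{H(\eta+c)}{\eta}(n')^2.
\end{equation}

\emph{Step 3: The remaining terms.} A third form of \eqref{mprime} is $k(H+c)m'-kmH'+m=kH'$. Together with \eqref{qdef}, it gives
\begin{align*}
m\big(p(H)H'-f(H)\big)&=\big(km(H+c)f(H)\big)'-f(H)\big(k(H+c)m'-kmH'+m\big)-mq(H)H'\\
&=\big(km(H+c)f(H)+kV(H)\big)'-mq(H)H'.
\end{align*}
Finally, $\eta'/(\eta+c)^2=m/(k(H+c)^2)$, so
\[
\Big(\int_\eta^H\frac{h-\eta}{\eta+c}\,q(h)\,dh\Big)'=mq(H)H'-D.
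\]
Combining the last two displays with \eqref{part1}, \eqref{part2}, and \eqref{ode} proves \eqref{Lprime}.
\end{proof}

The first two terms of \eqref{Lprime} are always nonnegative, and $D\ge0$ if $q\ge0$ between $\eta$ and $H$. The next lemma chooses $k$ and $c$ accordingly.

\begin{lem}\label{constants}
If $g\ge8$, then $k,c>0$ may be chosen so that $q>0$ almost everywhere on $(0,\infty)$. If $g\ge g_\ast(A)$, they may be chosen so that $q>0$ almost everywhere on $(0,H_\ast]$.
\end{lem}
\begin{proof}
From \eqref{fpV} and \eqref{qdef},
\[
h^3q(h)=k(-8h^3+4h^2-4ch+2Ac)-A^2+gh^3.
\]
For $0\le b<1/A$ take $k=2/(2-bA)$ and $c=A-3bA^2/4$. A comparison of coefficients shows that
\[
q(h)=k\,\frac{(2h-A)^2}{h^3}\big(1-b(h+A)\big)+g-\frac{8(2-b)}{2-bA}.
\]
The choice $b=0$ gives the first assertion. The choice $b=1/(A+H_\ast)$ gives the second, since then $8(2-b)/(2-bA)=g_\ast(A)$.
\end{proof}

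We can now identify the bounded solutions.

\begin{thm}\label{classification}
Let $H$ be a nonconstant bounded solution of \eqref{ode}. Suppose either that $g\ge8$, or that $g\ge g_\ast(A)$ and $\sup H\le H_\ast$. Then $H$ is a surging bore and $\sup H<H_\ast$.
\end{thm}
\begin{proof}
Let $I=[\inf H,\sup H]$, and use Lemma \ref{constants} to arrange that $q>0$ almost everywhere on $I$. In terms of $\xi=1/(\eta+c)$, equation \eqref{filter} is linear:
\[
\xi'=\omega\Big(\frac{1}{H+c}-\xi\Big),\qquad\omega=\frac{1}{k(H+c)}.
\]
Hence a solution $\eta$ that starts in $I$ exists and remains in $I$ at all later times. Moreover, the weighted average
\[
\xi(t)=\int_{-\infty}^t\omega(s)\exp\Big(-\int_s^t\omega\Big)\frac{ds}{H(s)+c}
\]
defines a solution $\eta:\R\to I$. We work first with this one.

All derivatives of $H$, $\eta$, and $m$ are bounded, and so is $L$. By \eqref{Lprime}, $L$ is nondecreasing and $D$ is integrable. Now $D$ is a continuous function of $(H,\eta)\in I^2$ that is positive off the diagonal. Barbalat's lemma therefore gives $m\to0$, and then $m'\to0$, as $t\to\pm\infty$. By \eqref{mprime} we have $H'\to0$. Lemma \ref{convergence} shows that the solution tends to an equilibrium at each end, and \eqref{Ldef} shows that $L(\pm\infty)=kV(H(\pm\infty))$. If $L$ were constant, then $m$ and hence $H'$ would vanish identically. Thus $V(H(-\infty))<V(H(\infty))$. Since $V(H_+)<V(H_-)$, the solution is a surging bore.

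For the height bound we may assume that $\sup H>H_+$, so that the supremum is attained at some $t_0$. This time let $\eta:[t_0,\infty)\to I$ solve \eqref{filter} with $\eta(t_0)=H(t_0)$. Then $m(t_0)=m'(t_0)=0$, so $L(t_0)=kV(H(t_0))$. The preceding argument, applied on $[t_0,\infty)$, gives $L(t_0)<L(\infty)=kV(H_-)$. Hence $H(t_0)<H_\ast$.
\end{proof}

Without capillarity, existence follows from a planar argument, which works on a larger range of $g$.

\begin{prop}\label{planar_surge}
If $\kappa=0$ and $g\ge8A$, then \eqref{ode} has a surging bore with $H_-<H$ and $\sup H<H_\ast$.
\end{prop}
\begin{proof}
Let $\psi(h)=Ah(1+h)f(h)=A(4-A-4h^2-A/h)$. Since $\psi'(h)=h(p(h)+g-8A)$, the equation can be written as
\[
(\nu\rho'+\psi(H))'=Hf(H)+(g-8A)HH'.
\]
Choose $W$ with $W'(h)=-\nu f(h)-(g-8A)h\psi(h)$, and note that $W(h)\to\infty$ as $h\to\infty$. The function $E=\frac12(\nu\rho'+\psi(H))^2+W(H)$ then obeys
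\[
E'=\nu(g-8A)(H')^2+A(1+H)H^2f(H)^2.
\]
Let $H$ be the branch of the stable manifold of $e_-$ on which $H>H_-$ for large $t$. Along it $E<W(H_-)$. Hence $H$ never equals $H_-$, and $H$ and $\rho'$ are bounded. Thus $H$ is a bounded solution and $f(H)^2$ is integrable. By Barbalat's lemma and Lemma \ref{convergence}, $H$ tends at $-\infty$ to an equilibrium at which $W<W(H_-)$. This must be $H_+$.

It remains to bound $H$. Put $v=\nu\rho'+\psi(H)$ and $E_0=\frac12v^2+\nu V(H)$. We compute
\[
E_0'=A(1+H)H^2f(H)^2+(g-8A)HH'v.
\]
Suppose that $H$ has its maximum at $t_0$ and that $H(t_0)>H_+$. Critical points of $H$ in $(H_-,H_+)$ are strict minima, and those above $H_+$ are strict maxima. Since $H'<0$ for large $t$, there is a last critical point $t_1\ge t_0$, and it is a maximum. At a maximum $E=\frac12\psi(H)^2+W(H)$, which is strictly increasing in $H>H_+$. The monotonicity of $E$ therefore gives $H(t_1)=H(t_0)$. On $(t_1,\infty)$ we have $H'<0$. There $v<0$ as well. Indeed, $v<0$ while $H\ge H_+$, and we treat the two cases for the remaining times as follows. If $v<0$ throughout, then $E_0'\ge0$ on $(t_1,\infty)$, and
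\[
\nu V(H(t_1))<E_0(t_1)\le E_0(\infty)=\nu V(H_-).
\]
If instead $v$ has a first zero $t_2>t_1$, then $H(t_2)\in(H_-,H_+)$ and $E_0'\ge0$ on $(t_1,t_2)$, and the same conclusion follows from $E_0(t_1)\le E_0(t_2)=\nu V(H(t_2))<\nu V(H_-)$; so only the sign of $v$ before its first zero is needed. In both cases $\sup H=H(t_1)<H_\ast$.
\end{proof}

These results combine to give the

\begin{proof}[Proof of Theorem \ref{main_surge}]
The second item is part of Theorem \ref{classification}. Under \eqref{sink}, Lemma \ref{equilibria} shows that $e_+$ is a sink, so no nonconstant solution tends to it at $-\infty$. This is the third item.

For $\sigma=0$ the first item follows from Proposition \ref{planar_surge}, because $g_\ast(A)>8A$. Suppose then that $\sigma>0$ and $g\ge g_\ast(A)$. Let $K\subset\Lambda$ be the path obtained from \eqref{scaling} by increasing the gravity from $g$ to $\max\{g,8\}$. Take $N$ from Theorem \ref{compactness} and set
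\[
N_\ast=\{x\in N:x_1\le H_\ast\}.
\]
For $\lambda\in K$, a complete orbit in $N_\ast$ lies in $N^\circ$, and by Theorem \ref{classification} it avoids $\{x_1=H_\ast\}$. So $N_\ast$ is isolating along $K$. At the final point of the path the same theorem gives $\Inv N_\ast=S_\lambda$. By (I1), (I2), and Lemma \ref{index}, the index of $\Inv N_\ast$ is trivial at the original value of $g$.

Both equilibria lie in $N_\ast$. They are hyperbolic by Lemma \ref{equilibria}, since $g>8A>A^2/H_+^3$. By (I3), $N_\ast$ must also contain a nonconstant complete orbit. Theorem \ref{classification} shows that it is a surging bore with $\sup H<H_\ast$.

For the last assertion, recall that $g_\ast(A)<8$ for all $A$. Conversely, as $A\to1$ the two sides of \eqref{sink} tend to $g$ and $8$. Hence if $g<8$ there is no surging bore for $A$ near $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
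\section{Large capillarity and arbitrary gravity}\label{sec_large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is devoted to Theorem \ref{main_large}. As $\kappa\to\infty$, equation \eqref{family} approaches the thin film equation $H'''=f(H)$. Theorem \ref{compactness} is uniform in this limit, which lets us compare all bounded solutions of the two equations.

\begin{prop}\label{perturbation}
For each $A\in(0,1)$ there is an $\varepsilon_0>0$ such that the following holds when $0\le\alpha,\beta,\gamma\le\varepsilon_0$. The equilibria $e_\pm$ of \eqref{family} are hyperbolic, and every nonconstant bounded solution is a surging bore.
\end{prop}
\begin{proof}
Let $K=[0,1]^3\times\{A\}$ and $\lambda_0=(0,0,0,A)$. Set $\Delta=V(H_-)>0$, and recall that $V(H_+)=0$.

\emph{Step 1: The limit equation.} Let $\mathcal E(x)=x_2x_3+V(x_1)$. Along solutions with $\lambda=\lambda_0$ we have $\mathcal E'=(H'')^2$. If $H''$ vanishes on an interval, then so does $f(H)$, and $H$ is constant. Thus $\mathcal E$ increases strictly along nonconstant solutions. For a bounded solution, Barbalat's lemma gives $H''\to0$ and $f(H)=H'''\to0$ at both ends. By Lemma \ref{convergence}, each nonconstant orbit in $S_{\lambda_0}$ runs from $e_+$ to $e_-$, and $0<\mathcal E<\Delta$ on it.

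The eigenvalues at $e_\pm$ are the cube roots of the nonzero real numbers $f'(H_\pm)$, so both equilibria are hyperbolic. They remain so for $\lambda\in K$ near $\lambda_0$. The stable manifold theorem with parameters provides disjoint closed balls $B_\pm$ about $e_\pm$ with the following property for all such $\lambda$: every half-orbit contained in $B_\pm$ converges to $e_\pm$, and the only complete orbit in $B_\pm$ is $e_\pm$.

\emph{Step 2: Nearby equations.} Let $\varphi_\lambda^t$ be the flow. On the compact set $\{(\lambda,x):\lambda\in K,\ x\in S_\lambda\}$ define the continuous functions
\[
w=\int_0^1\mathcal E(\varphi_\lambda^sx)\,ds\quad\text{and}\quad\dot w=\mathcal E(\varphi_\lambda^1x)-\mathcal E(x).
\]
The second is the derivative of the first along the flow. For $\lambda=\lambda_0$ we have $w=0$ at $e_+$ and $w=\Delta$ at $e_-$, while $0<w<\Delta$ and $\dot w>0$ elsewhere. So there is a $\delta\in(0,\Delta/2)$ such that on $S_{\lambda_0}$
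\[
w\le\delta\Rightarrow x\in B_+^\circ,\qquad w\ge\Delta-\delta\Rightarrow x\in B_-^\circ,\qquad\delta\le w\le\Delta-\delta\Rightarrow\dot w>0.
\]
The set of $(\lambda,x)$ at which one of these implications fails is compact. Hence all three hold on $S_\lambda$ for $\lambda$ near $\lambda_0$.

Fix such a $\lambda$. By compactness, $\dot w$ has a positive lower bound where $\delta\le w\le\Delta-\delta$. A nonconstant orbit in $S_\lambda$ is not contained in $B_+\cup B_-$, so $w\in(\delta,\Delta-\delta)$ at one of its points. It follows that $w\ge\Delta-\delta$ for all large $t$ and $w\le\delta$ for all large $-t$. The orbit therefore runs from $e_+$ to $e_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_large}]
Theorem \ref{main_surge} covers $g\ge8$, so let $g<8$. If $\kappa\ge C(1+a\mu)^{3/2}$, then \eqref{scaling} gives $\alpha\le4C^{-2/3}$ and $\beta,\gamma\le8C^{-1/3}$. Choose $C=C(A)$ so large that Proposition \ref{perturbation} applies. Every nonconstant bounded solution is then a surging bore, and one exists by Lemma \ref{index} and (I3).
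\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moderate capillarity and small gravity}\label{sec_ebb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem \ref{main_ebb} we need a decreasing functional. We obtain one by letting $\eta$ run ahead of $H$ instead of behind it. This reverses the sign of the viscous dissipation, which can then absorb the capillary term. The letters $k,q,\eta,m,L$ are redefined in this section.

Assume that $\kappa>0$ and that \eqref{ebb_condition} holds, and put
\[
k=\frac{\kappa H_\ast^3}{\nu H_-}\quad\text{and}\quad q=p+kf'.
\]
The function $h^3q(h)=A^2-gh^3-k(4h-2A)$ is decreasing, and \eqref{ebb_condition} says precisely that it is nonnegative at $H_\ast$. Thus $q\ge0$ on $I=[H_-,H_\ast]$.

\begin{lem}\label{advanced}
Suppose that on some interval $H$ solves \eqref{ode}, $\eta$ solves $k\eta'=\eta-H$, and both take values in $I$. Let $m=\eta'$ and $r=m/\eta$. Then
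\begin{multline*}
L=\kappa\Big(mH''+\frac k2(m')^2-\frac23\eta^2r^3\Big)+\nu\Big(\frac{m\rho'}{H}-\int_0^r\frac{s\,ds}{(1-ks)^2}\Big)\\
-kmf(H)+V(H)+\frac1k\int_\eta^H(\eta-h)q(h)\,dh
\end{multline*}
satisfies $L'\le-\kappa\eta^2r^4/3$.
\end{lem}
\begin{proof}
Once more we multiply \eqref{ode} by $m$. From $H'=m-km'$ and $m'=\eta(r'+r^2)$ we get
\[
mH'''=\Big(mH''+\frac k2(m')^2\Big)'-(m')^2\quad\text{and}\quad(m')^2=\frac23(\eta^2r^3)'+\eta^2(r')^2-\frac13\eta^2r^4.
\]
Since $H/\eta=1-kr$, we have $\rho'=r-kr'/(1-kr)$ and $(m/H)'=r'/(1-kr)^2$. Hence
\[
\frac{m\rho''}{H}=\Big(\frac{m\rho'}{H}-\int_0^r\frac{s\,ds}{(1-ks)^2}\Big)'+\frac{k\eta^3}{H^3}(r')^2.
\]
Using $p=q-kf'$ and $km'-m=-H'$, we also have
\[
m\big(p(H)H'-f(H)\big)=\Big(-kmf(H)+V(H)+\frac1k\int_\eta^H(\eta-h)q(h)\,dh\Big)'+\frac mk\int_H^\eta q.
\]
Summing these identities gives
\[
L'=-\eta^2\Big(\frac{\nu k\eta}{H^3}-\kappa\Big)(r')^2-\frac\kappa3\eta^2r^4-\frac mk\int_H^\eta q.
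\]
The first term is nonpositive by the choice of $k$. So is the last, because $m$ has the sign of $\eta-H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_ebb}]
Let $H=H^u$ be the solution from Lemma \ref{equilibria}.

\emph{Step 1: Trapping.} Suppose that $H$ is defined and takes values in $I$ on $(-\infty,t_1]$. Solve $k\eta'=\eta-H$ backward from $\eta(t_1)=H(t_1)$. Then $\eta$ stays in $I$ and tends to $H_-$ at $-\infty$, so $L(-\infty)=V(H_-)$. At $t_1$ we have $m=r=0$ and $m'=-H'/k$. Also $r\not\equiv0$, because $H$ is not constant. Lemma \ref{advanced} therefore gives
\begin{equation}\label{trap}
V(H(t_1))+\frac{\kappa}{2k}H'(t_1)^2=L(t_1)<V(H_-)=V(H_\ast).
\end{equation}
So there is no first time at which $H$ reaches an endpoint of $I$. Thus $H_-<H<H_\ast$ on the whole interval of existence, and \eqref{trap} bounds $H'$ there. By \eqref{ode}, the quantity $\kappa(H'')'+\nu H^{-2}H''$ is then bounded. Since $\nu H^{-2}$ has a positive lower bound, $H''$ is bounded as well. Hence $H$ is a bounded solution.

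\emph{Step 2: Convergence.} Now use $\eta(t)=k^{-1}\int_0^\infty e^{-s/k}H(t+s)\,ds$, which solves $k\eta'=\eta-H$ on $\R$ and takes values in $I$. Since $L$ is bounded, $r^4$ is integrable. Barbalat's lemma gives $m,m'\to0$, and hence $H'\to0$, at both ends. By Lemma \ref{convergence} the solution tends to an equilibrium at $+\infty$. Moreover,
\[
V(H(\infty))=L(\infty)<L(-\infty)=V(H_-),
\]
so that equilibrium is $e_+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing capillarity and $g\le A^2/H_+^3$}\label{sec_zero}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem \ref{main_zero}. For $\kappa=0$, equation \eqref{ode} is the Li\'enard equation
\begin{equation}\label{lienard}
\big(\nu\rho'-M(H)\big)'=Hf(H),\qquad\text{where }M(h)=\frac{A^2}{h}+\frac{gh^2}{2}.
\end{equation}
Following a classical idea of Filippov \cite{Filippov}, we compare the motion on the two sides of $H_+$ at equal values of the potential. Let $\Delta=V(H_-)$. For $z\in[0,\Delta]$, let $h_1(z)\in[H_-,H_+]$ and $h_2(z)\in[H_+,H_\ast]$ be the solutions of $V(h)=z$.

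\begin{lem}\label{flux}
If $g\le A^2/H_+^3$, then $d(z)=M(h_1(z))-M(h_2(z))$ is positive for $z\in(0,\Delta]$.
\end{lem}
\begin{proof}
Write $h_1=se^{-x}$ and $h_2=se^x$ with $s,x>0$. Then
\[
d=\frac{h_2-h_1}{s^2}\big(A^2-gs^3\cosh x\big),
\]
so it suffices to show that $s^3\cosh x<H_+^3$. The identity $\int_{h_1}^{h_2}f=0$ reads $s+A/(4s)=x/\sinh x$. The right side is less than $1$, so $s<H_+$. Consequently
\[
s\,\frac{\sinh x}{x}=\frac{1}{1+A/(4s^2)}<\frac{1}{1+A/(4H_+^2)}=H_+.
\]
We conclude with Lazarevi\'c's inequality $\cosh x<(\sinh x/x)^3$. It holds because the derivative of $\sinh x\cosh^{-1/3}x$ is $\frac23\cosh^{2/3}x+\frac13\cosh^{-4/3}x$, which exceeds $1$ by the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_zero}]
If $\sigma=0$ and $g>A^2/H_+^3$, then $e_+$ is a source by Lemma \ref{equilibria}, so there is no ebbing bore. Suppose that $\sigma=0$ and $g\le A^2/H_+^3$, and let $H=H^u$.

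As long as $H$ stays in $[H_-,H_\ast]$, the function $\nu\rho'-M(H)$ has bounded derivative, and the mean value theorem bounds $\rho'$ at some point of each unit interval. During this time, therefore, $|\rho'|+|\rho''|\le C$ and the solution can be continued.

\emph{Step 1: A single swing.} A \emph{swing from level} $z_0\in(0,\Delta]$ is a maximal open interval on which $H'\ne0$, such that $H$ starts from rest at $h_i(z_0)$ for some $i\in\{1,2\}$ and moves toward $H_+$. The left endpoint may be $-\infty$. Our solution begins with a swing from level $\Delta$.

At a zero of $H'$ we have $\nu\rho''=Hf(H)$. The sign of $f$ and ODE uniqueness thus prevent a swing from ending at a finite time before $H$ has passed $H_+$. If $H_+$ is never passed, then $H$ converges monotonically, and by Lemma \ref{convergence} the solution tends to $e_+$.

Suppose instead that $H(t_0)=H_+$ during the swing. Let $z_1$ be the supremum of those $z\le z_0$ for which $h_{3-i}(z)$ is attained in the swing. Let $u(z)$ and $v(z)$ be the values of $|\rho'|$ in the swing when $H=h_i(z)$ and $H=h_{3-i}(z)$, respectively. Both are positive and continuous on $[0,z_1)$. We integrate \eqref{lienard} from $t_0$ to each of these two times, using $Hf(H)=-(V(H))'/\rho'$, and subtract. For either value of $i$ the result is
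\[
\nu\big(u(z)-v(z)\big)=d(z)+R(z),\qquad\text{where }R(z)=\int_0^z\Big(\frac1v-\frac1u\Big).
\]
Then $R'=(d+R)/(\nu uv)$ and $R(0)=0$, so $R\ge0$ by Lemma \ref{flux}. Therefore
\begin{equation}\label{speed}
\nu u(z)\ge d(z)\quad\text{for }0<z<z_1.
\end{equation}
Since $u(z)\to0$ as $z\uparrow z_0$ while $d(z_0)>0$, we must have $z_1<z_0$. Hence $H\to h_{3-i}(z_1)$ at the end of the swing. This height is not an equilibrium, so the swing ends at a finite time, and a swing from level $z_1$ follows.

\emph{Step 2: Convergence.} By Step 1, either the solution tends to $e_+$ during some swing, or there are infinitely many consecutive swings, from levels $\Delta=z_0>z_1>\cdots$. In the second case the swings exhaust the time axis, since at a finite accumulation point of their endpoints we would have $H=H_+$ and $H'=0$.

In the $j$th swing, \eqref{speed} shows that $|\rho'|$ grows from $0$ to at least $d(z_{j+1})/\nu$ while $H$ moves from $h_i(z_j)$ to $h_i(z_{j+1})$. Since $|((\rho')^2)'|\le C|\rho'|$, it follows that
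\[
d(z_{j+1})^2\le C\max_{i=1,2}\big|\log h_i(z_j)-\log h_i(z_{j+1})\big|.
\]
The right side tends to zero because $z_j$ converges. Lemma \ref{flux} then forces $z_j\to0$. Thus $H\to H_+$, and $H$ is an ebbing bore by Lemma \ref{convergence}.

\emph{Step 3: Small capillarity.} Let $g<A^2/H_+^3$. By Lemma \ref{equilibria}, the orbit just found joins a hyperbolic saddle to a hyperbolic sink. The persistence argument in Section 2 of \cite{MT} uses nothing more, and we recall it briefly. Write \eqref{lienard} as $\rho''=\Theta_0(\rho,\rho')$. With $x=(\rho,\rho')$ and $y=\rho''$, equation \eqref{ode} becomes
\[
x'=(x_2,y),\qquad\kappa y'=\nu e^{-2x_1}\big(\Theta_0(x)-y\big)-\kappa(x_2^3+3x_2y).
\]
Let $B$ be a closed disk whose interior contains the closure of the planar orbit. The graph of $\Theta_0$ is normally attracting over $B$. For small $\kappa>0$, Fenichel's theorem (\cite[Theorem 9.1]{Fenichel}, in the form of \cite[Theorem 2.2]{MT}) provides a locally invariant graph $y=\Theta_\kappa(x)$ over $B$, with $\Theta_\kappa\to\Theta_0$ in $C^2(B)$.

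A connection from a hyperbolic saddle to a hyperbolic sink survives $C^1$ small perturbations, because the local unstable manifold varies continuously and a small trapping region about the sink persists. So the field $(x_2,\Theta_\kappa(x))$ has such a connection near the original one. Its endpoints lift to equilibria of \eqref{ode}, which can only be $e_-$ and $e_+$, in that order. The lifted orbit is an ebbing bore.
\end{proof}

\end{document}
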